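# A short proof of the multiplier bootstrap theorem for cluster functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drees (2015) proved that the multiplier block bootstrap of an empirical process of cluster functionals converges, conditionally on the data, to the Gaussian limit of the original process. We give a short, elementary proof under slightly weaker hypotheses. It uses no small blocks and quotes no empirical process central limit theorem or maximal inequality. The finite-dimensional part reduces to a law of large numbers. For the bracketing part, we chain along decreasing upper brackets, which removes the need for adaptive truncation.

## 1. The theorem

Let $(X_{n,i})_{i\le n}$ be a row-wise stationary array in $\mathbb R^d$, and put $v=P(X_{n,1}\ne0)$. Cut row $n$ into $m=\lfloor n/r\rfloor$ consecutive blocks $Y_1,\dots,Y_m$ of length $r$. These objects depend on $n$. Write $Y$ for a generic block and $Y_1',Y_2',\dots$ for independent copies of it.

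Let $\mathcal F$ be a class of cluster functionals, with envelope $F=\sup_{f\in\mathcal F}|f|$. We use only that its members are measurable real functions of a block which vanish on the zero block. The multipliers $\xi,\xi_1,\xi_2,\dots$ are i.i.d. and independent of all blocks, with $E\xi=0$ and $E\xi^2=1$. Put
$$\tilde f=f/\sqrt{nv},\qquad W_j(f)=\tilde f(Y_j)-E\tilde f(Y).$$
The empirical, multiplier and bootstrap processes are
$$Z_n=\sum_{j\le m}W_j,\qquad Z_{n,\xi}=\sum_{j\le m}\xi_jW_j,\qquad Z^*_{n,\xi}=\sum_{j\le m}\xi_j\,(W_j-Z_n/m).$$

Let $E_\xi$ denote integration over the multipliers alone. Let $BL_1$ be the set of functions bounded by 1 and 1-Lipschitz for the supremum norm. We say that $U_n$ *converges conditionally* to $U$ if
$$\Delta(U_n,U):=\sup_{\varphi\in BL_1}|E_\xi\varphi(U_n)-E\varphi(U)|\to0\quad\text{in outer probability.}$$
As in [VW], independent variables are coordinates on product spaces, and outer expectations of functions of $Y$ refer to the law of $Y$.

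### Conditions

The mixing coefficients are
$$\beta_{n,l}=\sup_i E\sup_{B\in\sigma(X_{n,t}:\,t>i+l)}|P(B\mid X_{n,1},\dots,X_{n,i})-P(B)|.$$

**(B)** $r=o(n)$, $rv\to0$, $nv\to\infty$ and $m\beta_{n,r}\to0$.

This follows from conditions (B1) and (B2) of [D]. The remaining conditions are those of [D], some rescaled using $mr/n\to1$.

**(C2)** $mE[W_1(f)^2\,1\{|W_1(f)|>\varepsilon\}]\to0$ for all $f\in\mathcal F$ and $\varepsilon>0$.

**(C3)** $mE[W_1(f)W_1(g)]\to c(f,g)$ for all $f,g\in\mathcal F$.

**(D1)** Each $f(Y)$ is square integrable, and $F$ is finite everywhere.

**(D2)** $mE^*[\tilde F(Y)\,1\{\tilde F(Y)>\varepsilon\}]\to0$ for all $\varepsilon>0$.

**(D3)** $\mathcal F$ is totally bounded for a semimetric $\rho$ such that
$$\lim_{\delta\downarrow0}\limsup_n\sup_{\rho(f,g)<\delta}mE(\tilde f-\tilde g)^2(Y)=0.$$

**(D4)** $\lim_{\delta\downarrow0}\limsup_n\int_0^\delta\sqrt{\log N_{[\,]}(\varepsilon)}\,d\varepsilon=0$. Here $N_{[\,]}(\varepsilon)$ is the least size of a partition of $\mathcal F$, which may depend on $n$, whose cells $A$ satisfy $E^*\sup_{f,g\in A}(f-g)^2(Y)\le\varepsilon^2rv$.

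**(D5′)** For all $n$, $\delta>0$, $p\in\{1,2\}$ and $e_j\in\{-1,0,1\}$, the following map is measurable:
$$\sup_{\rho(f,g)<\delta}\ \sum_{j\le m/2}e_j\big(\xi_j(f-g)(Y_j')\big)^p.$$

**(D6)** For $d_n(f,g)^2=\sum_{j\le m}(\tilde f-\tilde g)^2(Y'_j)$ and every $\tau>0$, the covering numbers satisfy
$$\lim_{\delta\downarrow0}\limsup_nP^*\Big(\int_0^\delta\sqrt{\log N(\varepsilon,\mathcal F,d_n)}\,d\varepsilon>\tau\Big)=0.$$

**(D6′)** $F$ is measurable, $mE\tilde F(Y)^2=O(1)$, and $\int_0^1\psi(\varepsilon)\,d\varepsilon<\infty$. Here, with $Q$ ranging over discrete probability measures,
$$\psi(\varepsilon)=\sup_Q\sqrt{\log N(\varepsilon\|F\|_{L_2(Q)},\mathcal F,L_2(Q))}.$$

**Theorem.** *Assume (B), (C2) and (C3).*

1. *For all $f_1,\dots,f_l\in\mathcal F$, the vector $(Z_{n,\xi}(f_i))_{i\le l}$ converges conditionally to $N(0,\Sigma)$, where $\Sigma=(c(f_i,f_{i'}))_{i,i'}$.*

2. *Assume also (D1), (D2), (D3) and one of the following:*

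   - *(a) (D4);*
   - *(b) (D5′) and (D6), with $\xi$ bounded;*
   - *(c) (D5′) and (D6′).*

   *Then there is a tight centred Gaussian element $Z$ of $\ell^\infty(\mathcal F)$ with covariance $c$. Both $Z_{n,\xi}$ and $Z^*_{n,\xi}$ converge to $Z$, weakly and conditionally. Moreover, $E_\xi\|Z^*_{n,\xi}-Z_{n,\xi}\|_\infty\to0$ in outer probability.*

## 2. Previous work and what is new

Drees and Rootzén [DR] proved weak convergence of $Z_n$ to $Z$. The bootstrap theorem is due to Drees [D, Section 2], building on Kosorok [K]. It is applied to the spectral tail process in [DDSW]. Jentsch and Kulik [JK] treat tail array sums of regularly varying series. Bücher and Kojadinovic [BK] reformulate conditional convergence as joint convergence with two bootstrap replicates. We know of no proof of the general theorem other than that of [D].

Our proof differs from it in three places.

**Finite-dimensional distributions.** The proof in [D] starts with independent blocks, removes a small piece from each, passes to dependent blocks and restores the pieces. It uses a theorem of Petrov, a lemma of Kosorok and repeated extraction of subsequences. We condition directly on the dependent blocks. Only a law of large numbers for $\sum_jW_jW_j^\top$ is then needed, and it can be checked separately on each residue class of indices.

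**Bracketing.** Here [D] quotes the bracketing central limit theorem [VW, Theorem 2.11.9]. The standard proofs of such results use the adaptive truncation of Bass and Ossiander, with a truncation level at each scale and a stopping rule along each chain [O, P]. We use a decreasing chain of upper brackets. Its links are nonpositive, so their centred sums already have sub-Gaussian upper tails. The resulting inequality (Lemma 3) is known in substance, but we have not seen this proof elsewhere.

**Random entropy.** Here [D] quotes [VW, Theorem 2.11.1]. We prove what is needed with a single double-sample argument (Lemma 4). Its ingredients are classical.

The hypotheses also become weaker:

- The small-block condition (C1) of [D] is dropped. Mixing is needed only at lag $r$, rather than at a lag $o(r)$.
- Case (a) allows every multiplier of finite variance without further assumptions.
- The second-moment Lindeberg condition (D2′) of [D] is replaced throughout by its consequence (D2).

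Part 1 contains Theorem 2.1 of [D]. Case (a) contains Corollary 2.4 and the convergence in Proposition 2.2. Cases (b) and (c) contain the convergence in Proposition 2.5 and Corollary 2.6, whose VC-hull hypothesis serves to give (D6′). The general implications in Theorem 2.3 and Corollary 2.7 are proved in Lemma 6. We do not revisit the application to extremograms.

Apart from basic probability, including Lindeberg's theorem and the fact that $BL_1$ metrizes weak convergence on $\mathbb R^l$, we use only the following standard criterion [VW, 1.5.4, 1.5.7, 1.5.8]. Call processes $U_n$ *asymptotically $\rho$-equicontinuous* if $\sup_{\rho(f,g)<\delta_n}|U_n(f)-U_n(g)|\to0$ in outer probability whenever $\delta_n\downarrow0$.

**(W)** Processes converge weakly in $\ell^\infty(\mathcal F)$ to a tight limit if and only if their finite-dimensional distributions converge and they are asymptotically $\rho$-equicontinuous for some totally bounded semimetric $\rho$. The limit then has uniformly $\rho$-continuous paths almost surely.

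## 3. Finite-dimensional distributions

Split $\{1,\dots,m\}$ into its five residue classes modulo 5. We use five so that two copies of a class fit into the $\lfloor m/2\rfloor$ indices of (D5′). Mixing enters only through the following classical fact [E].

**Lemma 1.** *For each class $J$, the laws of $(\xi_j,Y_j)_{j\in J}$ and $(\xi_j,Y_j')_{j\in J}$ differ by at most $m\beta_{n,r}$ on every measurable set.*

*Proof.* Each block of the class is separated from the earlier ones by at least $r$ observations. Its joint law with them therefore differs by at most $\beta_{n,r}$ from the product of the two marginal laws. Add these errors over the blocks. Adjoining independent multipliers does not increase the distance. ∎

Thus a function of one class that tends to zero, or is bounded, in outer probability for independent blocks has the same property for the actual blocks.

**Proof of part 1.** Regard $W_j$ as the vector $(W_j(f_i))_{i\le l}$, and let $|\cdot|$ be the maximum norm. Summing (C2) over the coordinates gives
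$$\Lambda_n(\varepsilon):=mE[|W_1|^2\,1\{|W_1|>\varepsilon\}]\to0.$$
We claim that
$$\max_j|W_j|\to0\quad\text{and}\quad\sum_jW_jW_j^\top\to\Sigma\quad\text{in probability.}\tag{1}$$
The first assertion follows from $P(\max_j|W_j|>\varepsilon)\le\Lambda_n(\varepsilon)/\varepsilon^2$.

For the second, let $U_j$ be a fixed entry of $W_jW_j^\top$, so that $|U_j|\le|W_j|^2$. Split $U_j$ according to whether $|W_j|\le\varepsilon$. If the blocks of a class $J$ are independent, a variance bound for the first part gives
$$E\Big|\sum_{j\in J}(U_j-EU_j)\Big|\le\varepsilon\,(mE|W_1|^2)^{1/2}+2\Lambda_n(\varepsilon).$$
By (C3), the right side vanishes as $n\to\infty$ and then $\varepsilon\downarrow0$. Apply Lemma 1, add the five classes and use (C3). This proves (1).

Now take any deterministic array $(w_j)$ with $\max_j|w_j|\to0$ and $\sum_jw_jw_j^\top\to\Sigma$. Then $\sum_j\xi_jw_j$ converges in law to $N(0,\Sigma)$, because its Lindeberg sum is at most
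$$\Big(\sum_j|w_j|^2\Big)\,E\big[\xi^2\,1\{|\xi|\max_j|w_j|>\varepsilon\}\big]\to0.$$
This holds for every such array. So for each $\eta>0$ there is a $\delta>0$ such that the bounded Lipschitz distance between the two laws is below $\eta$ whenever $\max_j|w_j|+|\sum_jw_jw_j^\top-\Sigma|<\delta$. Take $w_j=W_j$ and use (1). ∎

## 4. Suprema of independent sums

In this section $\zeta,\zeta_1,\zeta_2,\dots$ are i.i.d. For square integrable $h$, put
$$S(h)=\sum_{j\le k}\big(h(\zeta_j)-Eh(\zeta)\big),\qquad\|h\|^2=kEh(\zeta)^2.$$
Let $\mathcal H$ be a class of such functions.

The next lemma is Pisier's exponential bound for a maximum. Its application to $S(h)$ requires only an *upper* bound on $h$. The case $b=0$ reflects the familiar sub-Gaussian lower tail of nonnegative sums [M].

**Lemma 2.** *Let $b\ge0$ and $s>0$. Suppose that $Ee^{\lambda U_i}\le e^{\lambda^2s^2}$ for $i\le N$ and all $\lambda>0$ with $\lambda b\le1$. Then*
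$$E\max_{i\le N}U_i\le2s\sqrt{\log N}+b\log N.$$
*The hypothesis holds for $U_i=S(h_i)$ if $h_i\le b$ and $\|h_i\|\le s$.*

*Proof.* Jensen's inequality gives $E\max_iU_i\le\lambda^{-1}\log N+\lambda s^2$. Take $\lambda^{-1}=b+s/\sqrt{\log N}$, or let $\lambda\downarrow0$ if $N=1$. For the last assertion, the inequality $e^x\le1+x+x^2$ holds for all $x\le1$. It gives $Ee^{\lambda h_i}\le\exp(\lambda Eh_i+\lambda^2Eh_i^2)$. Centre and multiply over $j$. ∎

### Bracketing

Let $M(\varepsilon)$ be the least size of a set of measurable functions that contains, for each $h\in\mathcal H$, an *upper $\varepsilon$-bracket*: a function $u\ge h$ with $\|u-h\|\le\varepsilon$.

**Lemma 3.** *Suppose that $\|h\|\le\delta$ and $h\le H$ for all $h\in\mathcal H$, with $H$ measurable. Then for every $b>0$,*
$$E^*\sup_{h\in\mathcal H}S(h)\le16\int_0^\delta\sqrt{\log M(\varepsilon)}\,d\varepsilon+b\log M(\delta)+kE(H-b)^+.$$

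*Proof.* We may assume the integral is finite. Put $\varepsilon_q=2^{-q}\delta$ and $a_q=\sqrt{\log M(\varepsilon_q)}$. At each scale $\varepsilon_q$, assign to every $h$ an upper bracket from a fixed minimal set. Let $u_q$ be the minimum of $H$ and the brackets of $h$ at scales $\varepsilon_0,\dots,\varepsilon_q$. Then
$$H\ge u_0\ge u_1\ge\dots\ge h,\qquad\|u_q-h\|\le\varepsilon_q.$$
For every $L$, therefore,
$$S(h)\le S(u_L)+kE(u_L-h)\le S(u_0)+\sum_{q=1}^LS(u_q-u_{q-1})+\sqrt k\,\varepsilon_L.$$

The link $u_q-u_{q-1}$ is nonpositive and has norm at most $\|u_{q-1}-h\|\le2\varepsilon_q$. As $h$ varies, it ranges over at most $\prod_{p\le q}M(\varepsilon_p)$ functions. Lemma 2 with $b=0$ gives
$$E\max_hS(u_q-u_{q-1})\le4\varepsilon_q(a_0+\dots+a_q).$$
For the first term, $S(u_0)\le S(u_0\wedge b)+\sum_{j\le k}(H(\zeta_j)-b)^+$ and $\|u_0\wedge b\|\le2\varepsilon_0$. Lemma 2 gives
$$E\max_hS(u_0)\le4\varepsilon_0a_0+b\log M(\delta)+kE(H-b)^+.$$
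Add these bounds, let $L\to\infty$, and use
$$4\sum_{q\ge0}\varepsilon_q\sum_{p\le q}a_p=8\sum_{p\ge0}\varepsilon_pa_p\le16\int_0^\delta\sqrt{\log M(\varepsilon)}\,d\varepsilon.\qquad∎$$

### Random entropy

Now let $k$, the law of $\zeta$ and the class $\mathcal H=-\mathcal H$ depend on $n$. Suppose that the random set
$$T=\{(h(\zeta_1),\dots,h(\zeta_{2k})):h\in\mathcal H\}\subset\mathbb R^{2k}$$
is bounded. Let $N_T(\varepsilon)$ be the least size of a Euclidean $\varepsilon$-net of $T$ contained in $T$. The next proof combines the double sample of Vapnik and Chervonenkis, Dudley's chaining, and a self-bounding estimate for the radius as in [VW, Section 2.11].

**Lemma 4.** *Suppose that:*

- *(i) $\sigma:=\sup_h\|h\|\to0$, and $\kappa:=\sup_{t\in T}\max_j|t_j|\to0$ in outer probability;*
- *(ii) $\lim_{\delta\downarrow0}\limsup_nP^*\big(\int_0^\delta\sqrt{\log N_T(\varepsilon)}\,d\varepsilon>\tau\big)=0$ for all $\tau>0$;*
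- *(iii) $\sup_{t\in T}\sum_je_jt_j^p$ is measurable for $p=1,2$ and all $e_j\in\{-1,0,1\}$.*

*Then $\sup_h|S(h)|\to0$ in outer probability.*

*Proof.* Let $e_1,\dots,e_k$ be independent random signs, independent of the sample. Put
$$R=\sup_{t\in T}|t|_2,\qquad V_p^e=\sup_{t\in T}\Big|\sum_{j\le k}e_j(t_j^p-t_{k+j}^p)\Big|.$$
Let $V_p$ be the same supremum with all signs equal to 1. These variables are measurable by (iii). Swapping $\zeta_j$ and $\zeta_{k+j}$ preserves $R$ and the law of the sample. So $(R,V_p)$ and $(R,V_p^e)$ have the same law.

*Step 1: the radius tends to zero.* If $s,t\in T$ and $|s-t|_2\le\eta$, then $\sum_j|t_j^2-s_j^2|\le2\eta R$. For fixed $s\in T$,
$$E_e\Big|\sum_{j\le k}e_j(s_j^2-s_{k+j}^2)\Big|\le\Big(\sum_{j\le2k}s_j^4\Big)^{1/2}\le\kappa R.$$
Summing over an $\eta$-net gives $E_eV_2^e\le(2\eta+N_T(\eta)\kappa)R$. By (ii), $N_T(\eta)$ is bounded in outer probability for each $\eta>0$. Hence $V_2=o_P(1)R$.

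Let $R_1$ and $R_2$ be the radii of $T$ in the first and last $k$ coordinates. Fix the first half of the sample. For every $h$,
$$\Big(\sum_{j\le k}h(\zeta_j)^2-V_2\Big)^+\le\sum_{j\le k}h(\zeta_{k+j})^2,$$
and the right side has mean at most $\sigma^2$. Let $h$ run through a maximizing sequence for $R_1$. Fatou's lemma and integration over the first half give $E(R_1^2-V_2)^+\le\sigma^2$. The same holds for $R_2$. Thus
$$R^2\le R_1^2+R_2^2\le2V_2+o_P(1)=o_P(1)R+o_P(1),$$
so $R\to0$ in probability.

*Step 2: chaining.* The linear form $U(t)=\sum_{j\le k}e_j(t_j-t_{k+j})$ satisfies $E_ee^{\lambda U(t)}\le e^{\lambda^2|t|_2^2}$, and $V_1^e=\sup_TU$. Join $0$ to $t\in T$ through its nearest points in minimal $2^{-q}R$-nets, $q\ge1$. The $q$th link has length at most $3\cdot2^{-q}R$ and at most $N_T(2^{-q}R)^2$ possible values. Lemma 2 gives
$$E_eV_1^e\le\sum_{q\ge1}6\cdot2^{-q}R\sqrt{2\log N_T(2^{-q}R)}\le17\int_0^R\sqrt{\log N_T(\varepsilon)}\,d\varepsilon.$$
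By Step 1 and (ii), $V_1\to0$ in probability.

*Step 3: removing the second half.* Suppose the first half has $|S(h)|>2\eta$ for some $h$. Chebyshev's inequality for this $h$ on the second half shows that $V_1>\eta$ with conditional probability at least $1-\sigma^2/\eta^2$. So, for large $n$,
$$P^*\big(\sup_h|S(h)|>2\eta\big)\le2P(V_1>\eta)\to0.\qquad∎$$

## 5. Equicontinuity

**Proposition 5.** *Under the hypotheses of part 2, both $Z_{n,\xi}$ and $Z_n$ are asymptotically $\rho$-equicontinuous.*

*Proof.* We use $E\xi^2=1$ but not $E\xi=0$, so that the argument will also cover $\xi\equiv1$.

*Reduction.* Let $\delta_n\downarrow0$ and put
$$h_{f,g}(x,y)=x\,(\tilde f-\tilde g)(y),\qquad\mathcal H=\{h_{f,g}:\rho(f,g)<\delta_n\}.$$
Then $\mathcal H=-\mathcal H$, and $\sigma_n^2:=\sup_{\mathcal H}mEh(\xi,Y)^2\to0$ by (D3). We have
$$Z_{n,\xi}(f)-Z_{n,\xi}(g)=\sum_{j\le m}\big(h_{f,g}(\xi_j,Y_j)-Eh_{f,g}\big)-E(\tilde f-\tilde g)(Y)\sum_{j\le m}(\xi_j-E\xi).$$
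Uniformly over $\rho(f,g)<\delta_n$, the last term is bounded by $\sigma_nm^{-1/2}|\sum_j(\xi_j-E\xi)|=o_P(1)$. Split the first sum into the five classes. By Lemma 1, it suffices to show that
$$\sup_{h\in\mathcal H}|S(h)|\to0\quad\text{in outer probability}\tag{2}$$
for $\zeta_j=(\xi_j,Y'_j)$ and $k\le\lceil m/5\rceil$. For large $n$, we have $2k\le m/2$.

*The envelope.* Let $G$ be the least measurable majorant of $\tilde F$. It also satisfies (D2). Null sets on which majorants are infinite may be discarded. The class $\mathcal H$ has envelope $H(x,y)=2|x|G(y)$, and we claim that
$$mE(H-b)^+\to0\quad\text{for all }b>0.\tag{3}$$
For every $K>0$,
$$mE(H-b)^+\le mE(2KG-b)^++\frac4b\,mE\big[\xi^2\,1\{|\xi|>K\}\,G(Y)^2\big].$$
The first term tends to zero by (D2). So (3) holds if $\xi$ is bounded. Letting $K\to\infty$ shows that it also holds if $mEG^2=O(1)$. This settles cases (b) and (c).

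In case (a), the bound $mEG^2=O(1)$ is automatic. Since $P(Y\ne0)\le rv$, Cauchy–Schwarz gives $(E\tilde f)^2\le rv\,E\tilde f^2$. So (C3) gives $mE\tilde f^2=O(1)$ for each $f$. By (D3) and a finite net, this holds uniformly in $f$. For each cell $A$ of the partition in (D4) at scale $\varepsilon$, choose $f_A\in A$ and a measurable function
$$D_A\ge\sup_{f,g\in A}|\tilde f-\tilde g|\quad\text{with}\quad mED_A^2\le\varepsilon^2.$$
By (D4), the number of cells is $O(1)$ for each fixed $\varepsilon$. Since $G\le\max_A(|\tilde f_A|+D_A)$ almost surely, the bound follows.

*Proof of (2) in case (a).* If $f\in A$ and $g\in B$ for cells $A,B$ at scale $\varepsilon$, then
$$h_{f_A,f_B}(x,y)+|x|\,(D_A+D_B)(y)$$
is an upper $4\varepsilon$-bracket of $h_{f,g}$. Hence $M(4\varepsilon)\le N_{[\,]}(\varepsilon)^2$. For fixed $\delta>0$, Lemma 3 applies as soon as $\sigma_n\le\delta$. Let $n\to\infty$, then $b\downarrow0$, then $\delta\downarrow0$. By (3) and (D4), its bound tends to zero. Since $\mathcal H=-\mathcal H$, this gives (2).

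*Proof of (2) in cases (b) and (c).* We check the hypotheses of Lemma 4. Condition (iii) follows from (D5′). Condition (i) follows from $\sigma\le\sigma_n$ and from (3), because $P^*(\kappa>2b)\le mE(H-b)^+/b$.

For (ii), put $d_\xi(f,g)^2=\sum_{j\le m}\xi_j^2(\tilde f-\tilde g)^2(Y_j')$. A cover of $\mathcal F$ by $N$ balls of $d_\xi$-radius $\varepsilon$ gives a cover of $T$ by $N^2$ sets of diameter at most $4\varepsilon$. Thus
$$N_T(4\varepsilon)\le N(\varepsilon,\mathcal F,d_\xi)^2.$$
In case (b), $d_\xi$ is at most a constant times $d_n$, so (D6) gives (ii). In case (c), $d_\xi$ is zero or a multiple of the $L_2(Q)$-distance, where $Q$ has masses proportional to $\xi_j^2$ at the points $Y_j'$. On the event $\sum_{j\le m}\xi_j^2\tilde F(Y_j')^2\le K^2$, therefore,
$$\int_0^\delta\sqrt{\log N(\varepsilon,\mathcal F,d_\xi)}\,d\varepsilon\le K\int_0^{\delta/K}\psi(\varepsilon)\,d\varepsilon.$$
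By Markov's inequality, this event fails with probability $O(K^{-2})$. Letting $\delta\downarrow0$ and then $K\to\infty$ gives (ii).

*The process $Z_n$.* Take $\xi\equiv1$. Only (D5′) needs comment. By Fubini's theorem, the map in (D5′) is measurable in the blocks for almost every value of the multipliers. By (D1), it is continuous in the multipliers. It is therefore measurable at every point of their support, including a point $(x,\dots,x)$ with $x\ne0$. Rescaling, and changing the signs $e_j$ if necessary, gives (D5′) for $\xi\equiv1$. ∎

This proof does not use (C2), and it needs (C3) only to obtain $mEG^2=O(1)$ in case (a) with unbounded multipliers. So it also gives equicontinuity under the hypotheses of Propositions 2.2 and 2.5 of [D], without (C1)–(C3).

## 6. Completion of the proof

The last step is the usual finite approximation, as in [VW, Section 2.9], [K] and [D].

**Lemma 6.** *Suppose that the conclusion of part 1 holds and that $Z_{n,\xi}$ converges weakly to a tight limit $Z$. Then it converges conditionally to $Z$.*

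*If also $\|Z_n\|_\infty$ is bounded in outer probability, then $E_\xi\|Z^*_{n,\xi}-Z_{n,\xi}\|_\infty\to0$ in outer probability, and $Z^*_{n,\xi}$ converges to $Z$ weakly and conditionally.*

*Proof.* Take $\rho$ from (W) and put $\omega_\delta(z)=2\wedge\sup_{\rho(f,g)<\delta}|z(f)-z(g)|$. Choose a map $\pi$ from $\mathcal F$ to a finite subset with $\rho(f,\pi f)<\delta$ for all $f$. Then
$$\Delta(Z_{n,\xi},Z)\le E_\xi\,\omega_\delta(Z_{n,\xi})+\Delta(Z_{n,\xi}\circ\pi,Z\circ\pi)+E\omega_\delta(Z).$$
Take outer expectations. The middle term is bounded by 2 and tends to zero by part 1. Fubini's theorem for a measurable majorant gives $E^*E_\xi\,\omega_\delta(Z_{n,\xi})\le E^*\omega_\delta(Z_{n,\xi})$. So by (W), the other two terms vanish as $n\to\infty$ and then $\delta\downarrow0$.

For the second assertion, put $\bar\xi=m^{-1}\sum_{j\le m}\xi_j$. Then
$$Z^*_{n,\xi}-Z_{n,\xi}=-\bar\xi\,Z_n,\qquad E|\bar\xi|\le m^{-1/2}.$$
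Hence both $\|Z^*_{n,\xi}-Z_{n,\xi}\|_\infty$ and its $E_\xi$-expectation tend to zero in outer probability. The former transfers weak convergence, and the latter transfers conditional convergence. ∎

**Proof of part 2.** By part 1 and bounded convergence, the finite-dimensional distributions of $Z_{n,\xi}$ converge to centred Gaussian laws with covariance $c$. Proposition 5 and (W) give weak convergence to a tight Gaussian limit $Z$.

Each $Z_n(f)$ is bounded in probability, by Lemma 1, (C3) and Chebyshev's inequality on each class. Proposition 5 and a finite $\rho$-net then show that $\|Z_n\|_\infty$ is bounded in outer probability. Lemma 6 gives the remaining assertions. ∎
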